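# Homotopy Poisson Algebras of Observables on Multisymplectic Manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve the problem of finding a commutative product compatible with the $L_\infty$-algebra of observables of a pre-$n$-plectic manifold. We show that this $L_\infty$-algebra does not in general underlie any unital homotopy Poisson algebra. After one term, the space of $n$-forms, is adjoined to it as an obstruction space, it always does: we give a closed formula for a natural homotopy Poisson $n$-algebra whose truncation has exactly Rogers' brackets. For symplectic forms this algebra is equivalent to the usual Poisson algebra, and for volume forms no enlargement is needed. The construction commutes with regular reduction, gives a BRST algebra for every homotopy moment map, and quantizes to an $E_n$-algebra when $n\ge2$. We conclude with a star product on Wilson loops over the space of knots in a 3-manifold.

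*Key words:* multisymplectic manifolds; homotopy Poisson algebras; reduction; quantization

## 1 Introduction

The observables of a symplectic manifold carry a bracket and a product. The bracket governs dynamics and symmetry. The product allows one to form the ideal of a family of constraints, to resolve it by a Koszul complex, and to pose the problem of deformation quantization.

In multisymplectic geometry, where the symplectic form is replaced by a closed $(n+1)$-form, only the bracket has been available. Rogers [25] showed that the Hamiltonian $(n-1)$-forms extend to an $L_\infty$-algebra, which has become the basis of the theories of moment maps [3], prequantization [7] and observable reduction [1, 21]. Blacker, Miti and Ryvkin [1, Section 1] record the search for the missing product as an open problem of the field. They also point to its absence as the reason that their reduction is only loosely related to that of Śniatycki and Weinstein.

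Several enlargements of the space of observables have been studied. Kanatchikov [15] introduced a co-exterior product on horizontal forms over a spacetime. Brackets on Hamiltonian forms of all degrees appear in [5, 8, 30]. The closest work to ours is that of Richter [24], who proposed that the correct structure is a homotopy Poisson $n$-algebra based on the wedge product. As he later noted, the space of forms he considers is not closed under multiplication.

In this paper, we construct such an algebra for every closed form. The wedge product of Hamiltonian forms need not be Hamiltonian, so we do not impose the equation $d\alpha+\iota_v\omega=0$. We make it the last differential of a complex.

### Types of product

Any $L_\infty$-algebra is compatible with the zero product, so we always require a unit. There are then two versions of the problem:

- The *narrow* problem asks for a unital homotopy Poisson algebra whose underlying $L_\infty$-algebra is the algebra of observables $\mathrm{Ham}_\infty(M,\omega)$.
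- The *derived* problem allows additional terms in higher degree, with $\mathrm{Ham}_\infty(M,\omega)$ recovered by truncation. One asks for as few such terms as possible, and for the usual Poisson algebra in the symplectic case.

We answer the first negatively and the second positively.

### Summary and results

Our main object is the complex
$$\mathcal O(M,\omega)=\Big(\Omega^0\xrightarrow{d}\cdots\xrightarrow{d}\Omega^{n-2}\xrightarrow{d}\Omega^{n-1}\oplus\mathfrak X\xrightarrow{\ d\alpha+\iota_v\omega\ }\Omega^n\Big),$$
equipped with the truncated wedge product.

**Theorem 3.8.** *For every pre-$n$-plectic manifold, $\mathcal O(M,\omega)$ is a natural, strictly unital homotopy $P_n$-algebra, with finitely many operations. Its product is strictly commutative and associative. Its truncation in degrees at most $n-1$ is $\mathrm{Ham}_\infty(M,\omega)$ with Rogers' brackets.*

For symplectic manifolds we recover $C^\infty(M)$ (Proposition 3.9). For volume forms the narrow problem also has a solution (Theorem 3.10). In general it does not, so that the single additional degree is necessary:

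**Theorem 3.11.** *For each $n\ge2$ there is an $n$-plectic manifold whose $L_\infty$-algebra of observables is not quasi-isomorphic to that of any unital homotopy Poisson algebra, whatever the degree of the bracket.*

Section 2 reviews the background and Section 3 proves these results. In Section 4, we apply them to questions raised in [1]. The reduction of [1] extends to $\mathcal O(M,\omega)$, and in the regular case it returns all of $\mathcal O(M_N,\omega_N)$, with no residue defect (Theorem 4.1). Homotopy moment maps are the solutions of a master equation and have BRST algebras (Theorem 4.3). There is an $E_n$-quantization commuting with regular reduction (Corollary 4.4). For $n=2$, we show that our structure governs the Poisson brackets of nonlocal observables, and deduce:

**Theorem 4.8.** *On the loop space of a connected 3-manifold with a volume form, the cyclic iterated integrals of 1-forms are a Poisson algebra for the Marsden–Weinstein bracket, and this algebra admits a star product.*

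Section 5 lists some remaining questions.

The construction draws on earlier ideas. The homotopy fibre description of observables is due to Fiorenza, Rogers and Schreiber [7]. Iterated contractions of the kind we use describe homotopy moment maps in [9, 26]. We were guided by Getzler's brackets on truncated complexes [12] and by the derived coisotropic structures of Melani and Safronov [20]. Related homotopy Gerstenhaber structures for vertex algebras and Courant algebroids appear in [11, 29].

### Notation and conventions

Manifolds are smooth and second countable, and $n\ge1$. We write $\Omega^k$ and $\mathfrak X$ for the $k$-forms and the vector fields on $M$. Vector spaces are real and cohomologically graded, and the Koszul sign rule is in force. Shifts act on the right, so that $S\otimes V[k]=(S\otimes V)[k]$ without signs. We usually omit the symbol $\otimes$ between elements. Signs in multisymplectic geometry follow [1], and $\varsigma(k)=-(-1)^{k(k+1)/2}$.

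## 2 Review of observables and homotopy Poisson algebras

### 2.1 The $L_\infty$-algebra of observables

A *pre-$n$-plectic manifold* is a manifold $M$ with a closed form $\omega\in\Omega^{n+1}$. It is *$n$-plectic* if $v\mapsto\iota_v\omega$ is injective at each point.

**Definition 2.1** ([3, 25]). The $L_\infty$-algebra $\mathrm{Ham}_\infty(M,\omega)$ is the complex
$$\Omega^0\to\cdots\to\Omega^{n-2}\to\{(v,\alpha)\in\mathfrak X\oplus\Omega^{n-1}\mid d\alpha=-\iota_v\omega\}$$
in degrees $1-n,\dots,0$. Its higher brackets vanish unless all arguments $x_i=(v_i,\alpha_i)$ have degree $0$, in which case
$$l_2(x_1,x_2)=([v_1,v_2],\iota_{v_2}\iota_{v_1}\omega),\qquad l_k(x_1,\dots,x_k)=\varsigma(k)\,\iota_{v_k}\cdots\iota_{v_1}\omega\quad(k\ge3).$$

### 2.2 Homotopy $P_n$-algebras

**Definition 2.2.** A *$P_n$-algebra* is a graded commutative associative algebra $S$, not necessarily unital, with a Lie bracket of degree $1-n$ such that each $\mathrm{ad}_s=\{s,\cdot\}$ is a derivation of the product. It is *nilpotent* if all sufficiently long composites of its operations vanish.

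The bracket is symmetric on elements of degree $n$. A tensor product of $P_n$-algebras is a $P_n$-algebra, by the Leibniz rule with the two factors commuting. We write $S^+=\mathbb R\oplus S$ for the unitalization, and $S[\epsilon]=\mathbb R[\epsilon]\otimes S$, where $|\epsilon|=-1$ and $\epsilon^2=0$.

A homotopy $P_n$-algebra is an algebra over the Koszul resolution of the operad $\mathsf P_n$. This operad is Koszul, and is its own dual up to a shift [13]. By [18, Section 10.1], a homotopy $P_n$-structure on $V$ is therefore a sequence of degree one elements
$$q_k\in\big(\mathsf P_n(k)\otimes\mathrm{Hom}(V[n]^{\otimes k},V[n])\big)^{\mathfrak S_k},\qquad k\ge1,$$
satisfying $q\star q=0$ for the convolution pre-Lie product.

We encode these by their curvature. For a nilpotent $P_n$-algebra $S$, let the first factor of $q_k$ act on $S$ and the second on $V$, and put
$$Q\colon(S\otimes V)^n\to(S\otimes V)^{n+1},\qquad Q(A)=\sum_{k\ge1}\frac1{k!}\,q_k(A,\dots,A).\tag{2.1}$$
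Any formula without constant term that is assembled from the operations of $S$ and multilinear maps on $V$ has this form. The $q_k$ are recovered by polarization in free nilpotent algebras. The derivative of $Q$ at $A$ in the direction $Q(A)$ is the map associated to $q\star q$. The definition may thus be restated as follows.

**Definition 2.3.** A *homotopy $P_n$-structure* on $V$ is a family of maps of the form (2.1) satisfying the *Bianchi identity*
$$Q\big(A+\epsilon Q(A)\big)=Q(A)\quad\text{in }S[\epsilon]\otimes V.\tag{2.2}$$

We use the following dictionary.

- The linear part of $Q$ is the differential $\delta$ of $V$. A dg $P_n$-algebra corresponds to $Q(A)=\delta A+\frac12\{A,A\}$.
- Algebras $S$ with zero bracket detect the underlying $L_\infty$-algebra $V[n-1]$, through $Q(A)=\sum_k\frac{\varsigma(k)}{k!}l_k(A,\dots,A)$.
- Algebras $S$ with zero product detect the underlying homotopy commutative algebra. This is a given commutative dg algebra when $Q(A)=\delta A+\frac12\{A,A\}$ for all such $S$.
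- An element $1\in V^0$ is a *strict unit* if, for all $u\in S^n$,
$$Q(A+u1)=Q(A)+\{u,A\}+\tfrac12\{u,u\}1.\tag{2.3}$$
That is, $1$ is a unit for the product and every other operation vanishes on it.
- An *$\infty$-morphism* $(V,Q)\to(V',Q')$ is a degree zero family $\Phi$ of the same kind with $\Phi(A+\epsilon Q(A))=\Phi(A)+\epsilon Q'(\Phi(A))$. It is *strict* if it is linear.

Homotopy transfer takes a convenient form in this language.

**Lemma 2.4.** *Let $(V,Q)$ be a homotopy $P_n$-algebra with $V=H\oplus C\oplus\delta C$, where $\delta H\subseteq H$ and $\delta$ is injective on $C$. For $h\in(S\otimes H)^n$ there is a unique $\Phi(h)\in h+(S\otimes C)^n$ such that $Q(\Phi(h))$ has no component in $\delta C$. The $H$-component $Q^H(h)$ of $Q(\Phi(h))$ is a homotopy $P_n$-structure on $H$, and $\Phi$ is an $\infty$-quasi-isomorphism. A strict unit $1\in H$ for $Q$ is a strict unit for $Q^H$, and $\Phi(h+u1)=\Phi(h)+u1$.*

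*Proof.* The condition on $c=\Phi(h)-h$ is that $-\delta c$ be the $\delta C$-component of the nonlinear part of $Q(h+c)$. Since $S$ is nilpotent, iteration gives a unique solution. The linear part of $\Phi$ is the inclusion of $H$.

Put $A=\Phi(h)$ and $A'=A+\epsilon Q(A)$. Neither $A'$ nor $Q(A')=Q(A)$ has a component in $\delta C$. By uniqueness, $A'=\Phi(h+\epsilon Q^H(h))$. This is the identity required of $\Phi$, and the $H$-component of $Q(A')=Q(A)$ is the Bianchi identity for $Q^H$. The last claim follows from (2.3) and uniqueness. ∎

## 3 The homotopy Poisson algebra $\mathcal O(M,\omega)$

Fix a pre-$n$-plectic manifold $(M,\omega)$.

### 3.1 The product

**Definition 3.1.** The *algebra of derived observables* is
$$\mathcal O=\mathcal O(M,\omega)=\Omega^{\le n}\oplus\hat{\mathfrak X},$$
where $\hat{\mathfrak X}=\{\hat v\mid v\in\mathfrak X\}$ is a copy of $\mathfrak X$ in degree $n-1$. The differential $\delta$ and the product are those of $\Omega/\Omega^{>n}$ on forms. On the remaining elements they are
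$$\delta\hat v=\iota_v\omega,\qquad f\cdot\hat v=\widehat{fv}\quad(f\in\Omega^0),\qquad \Omega^{>0}\cdot\hat{\mathfrak X}=\hat{\mathfrak X}\cdot\hat{\mathfrak X}=0.$$

**Lemma 3.2.** *$\mathcal O$ is a unital commutative dg algebra.*

*Proof.* It is a square-zero extension of $\Omega/\Omega^{>n}$ by a module. We have $\delta(f\hat v)=f\iota_v\omega$ and $df\cdot\hat v=0$. In the other instances of the Leibniz rule involving $\hat{\mathfrak X}$, every term vanishes. ∎

The cocycles $\alpha+\hat v$ of degree $n-1$ are the Hamiltonian pairs. The truncation of $\mathcal O$ in degrees at most $n-1$ is thus the complex $\mathrm{Ham}_\infty(M,\omega)[1-n]$.

**Remark 3.3.** The only new cohomology is $H^n(\mathcal O)=\Omega^n/(d\Omega^{n-1}+\iota_{\mathfrak X}\omega)$. This is the space of Lagrangian $n$-forms modulo total derivatives and field equations. If $\dim\Sigma=n$ and $\psi\colon\Sigma\to M$ solves the field equations $\psi^*\iota_v\omega=0$, then $\psi^*$, extended by zero on $\hat{\mathfrak X}$, is a morphism of dg algebras $\mathcal O\to\Omega(\Sigma)$.

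### 3.2 The higher operations

Let $S$ be any $P_n$-algebra, not necessarily nilpotent. Put $W=S^+\otimes\Omega$, where $\Omega$ has the zero bracket. Then $W$ is a $P_n$-algebra, and $d$ is a derivation of both operations. Subscripts on $W$ and its elements refer to form degree.

For $Z=\sum t_jv_j\in S\otimes\mathfrak X$, write $\iota_Z=\sum t_j\iota_{v_j}$ and $Zf=\iota_Zdf$. The operators $\iota_Z$ are graded commuting derivations of the product of $W$.

An element of $(S\otimes\mathcal O)^n$ has the form $A=a+\hat X$, with
$$a\in(S\otimes\Omega^{\le n})^n,\qquad X=\sum s_iv_i\in S^1\otimes\mathfrak X.$$
The derivation $\iota_X$ is nilpotent of degree $0$, so $e^{\iota_X}$ is an algebra automorphism. Define
$$J=e^{-\iota_X}W_{\ge1}.$$
Every form is a finite sum of terms $f_0\,df_1\cdots df_k$. Hence $J$ is the ideal generated by the elements
$$\theta_f=df-Xf,\qquad f\in C^\infty(M),$$
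and its powers are $J^k=e^{-\iota_X}W_{\ge k}$. As $e^{-\iota_X}$ preserves $W_{\le k}$, we have $W=W_{\le k}\oplus J^{k+1}$. We denote by
$$\mathrm{ev}_X\colon W\to W_0,\qquad P_X\colon W\to W_{\le n}$$
the projections along $J$ and $J^{n+1}$. The first is the algebra morphism $z\mapsto(e^{\iota_X}z)_0$.

**Definition 3.4.** The *curvature* of $A=a+\hat X$ is $Q(A)=P_XF+\hat Y$, where
$$F=da+\tfrac12\{a,a\}-\omega,\qquad Y=\tfrac12\sum_{i,j}s_is_j[v_i,v_j]+\sum_i\mathrm{ev}_X\{a,s_i\}\,v_i.\tag{3.1}$$

For $\gamma\in W_{n+r}$ with $r\ge1$, expanding $P_X\gamma=e^{-\iota_X}(e^{\iota_X}\gamma)_{\le n}$ gives
$$P_X\gamma=\sum_{j\ge r}(-1)^{j-r}\binom{j-1}{r-1}\frac{\iota_X^j\gamma}{j!}.\tag{3.2}$$
In particular, $P_X\omega=\omega-e^{-\iota_X}\omega$ has coefficients in $S$. So $Q$ is a polynomial map of the form (2.1), of degree at most $2n+2$.

**Remark 3.5.** Up to sign, the operations other than the differential and the product are as follows:

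| Arguments | Value |
|---|---|
| $v_1,\dots,v_j$ | $\iota_{v_j}\cdots\iota_{v_1}\omega$, and also $\widehat{[v_1,v_2]}$ if $j=2$ |
| $v_1,\dots,v_j$ and $\eta\in\Omega^n$ | $\iota_{v_j}\cdots\iota_{v_1}d\eta$ |
| $v_1,\dots,v_j$ and forms $\alpha,\beta$ of total degree $n+r>n$ | $\binom{j-1}{r-1}\iota_{v_j}\cdots\iota_{v_1}(\alpha\wedge\beta)$ |
| $v_1,\dots,v_j$, a form $\alpha\in\Omega^j$ and $w\in\mathfrak X$ | $\alpha(v_1,\dots,v_j)\,\hat w$ |

The first two rows are $L_\infty$-brackets. The last two are the homotopies for the Leibniz rule.

### 3.3 The Bianchi identity

Put $D=d+\mathrm{ad}_a$. The Jacobi identity, together with $d\omega=0$ and $\mathrm{ad}_\omega=0$, gives
$$DF=0,\qquad D^2=\mathrm{ad}_F.\tag{3.3}$$
The following lemma explains the formula for $Y$.

**Lemma 3.6.** *We have $\mathrm{ev}_X(D\theta_f)=-Yf$. The derivation $\nabla=D+\iota_Y$ preserves every power of $J$.*

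*Proof.* Since $D(df)=0$,
$$-D\theta_f=D(Xf)=-\sum_i s_i\,d(v_if)+\sum_i\{a,s_i\}\,v_if.$$
The map $\mathrm{ev}_X$ sends the first sum, with its sign, to $\sum s_js_i\,v_jv_if=\frac12\sum s_js_i[v_j,v_i]f$. This proves the first claim. As $\iota_Y\theta_f=Yf$, it follows that $\nabla\theta_f\in J$. A derivation that maps the generators of an ideal into the ideal preserves all its powers. ∎

**Lemma 3.7.** *The map $Q$ satisfies (2.2) for every $P_n$-algebra $S$.*

*Proof.* Write $F=K+G$, with $K=P_XF$ and $G\in J^{n+1}$. We work in $W[\epsilon]$, and use primes for the objects attached to $A'=A+\epsilon Q(A)$. Thus
$$a'=a+\epsilon K,\qquad X'=X+\epsilon Y,\qquad D'=D+\epsilon\,\mathrm{ad}_K.$$

Since $e^{-\iota_{X'}}=(1-\epsilon\iota_Y)e^{-\iota_X}$, we have $J'^k=(1-\epsilon\iota_Y)J^k[\epsilon]$. By Lemma 3.6, for $z,z_1\in J^k$,
$$z+\epsilon Dz+\epsilon z_1=(1-\epsilon\iota_Y)(z+\epsilon\nabla z+\epsilon z_1)\in J'^k.\tag{3.4}$$

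We first treat the form component. By (3.3),
$$F'=F+D(\epsilon K)=F-\epsilon DK=K+(G+\epsilon DG).$$
The term in parentheses lies in $J'^{n+1}$ by (3.4). Hence $P_{X'}F'=K$.

Now consider the vector field component. Fix $f$, and put $\zeta=\nabla\theta_f=D\theta_f+Yf\in J$. By (3.3), $D(Yf)=D\zeta-\{F,\theta_f\}$. Since $\theta'_f=\theta_f-\epsilon Yf$,
$$D'\theta'_f=D\theta_f+\epsilon D(Yf)+\epsilon\{K,\theta_f\}=-Yf+\big(\zeta+\epsilon D\zeta-\epsilon\{G,\theta_f\}\big).$$
The Leibniz rule gives $\{G,\theta_f\}\in J^n\subseteq J$, where we use $n\ge1$. By (3.4), the term in parentheses lies in $J'$. Applying $\mathrm{ev}_{X'}$ and Lemma 3.6, we obtain $Y'f=Yf$ for all $f$. Hence $Y'=Y$. ∎

We arrive at our main result.

**Theorem 3.8.** *For every pre-$n$-plectic manifold, Definition 3.4 makes $\mathcal O(M,\omega)$ a homotopy $P_n$-algebra with the following properties:*

(i) *its underlying commutative algebra is that of Definition 3.1, and $1\in\Omega^0$ is a strict unit;*

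(ii) *the truncation of the $L_\infty$-algebra $\mathcal O(M,\omega)[n-1]$ in degrees at most $0$ is $\mathrm{Ham}_\infty(M,\omega)$, with the brackets of Definition 2.1;*

(iii) *the operations are multidifferential operators of arity at most $2n+2$, and commute with restriction to open sets and with diffeomorphisms preserving the forms.*

*Proof.* Lemma 3.7 provides the structure, and (iii) is clear from (3.1) and (3.2).

(i) If $S$ has zero product, then $\iota_X$ annihilates $S\otimes\Omega$. Hence
$$Q(A)=\big(da+\tfrac12\{a,a\}\big)_{\le n}-\iota_X\omega+\sum_i\{a_0,s_i\}\hat v_i=\delta A+\tfrac12\{A,A\}.$$
For general $S$, adding $u\in S^n$ to $a$ adds $\{u,a\}+\frac12\{u,u\}\in W_{\le n}$ to $F$, and adds $\sum\{u,s_i\}v_i$ to $Y$. This is (2.3).

(ii) If $S$ has zero bracket and $a_n=0$, then
$$Q(A)=da+e^{-\iota_X}\omega-\omega+\tfrac12\sum_{i,j}s_is_j\widehat{[v_i,v_j]}.\tag{3.5}$$
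Moreover,
$$\iota_X^k\omega=\sum s_{i_1}\cdots s_{i_k}\,\iota_{v_{i_k}}\cdots\iota_{v_{i_1}}\omega.$$
Moving $l_k$ past $k$ odd coefficients produces the sign $(-1)^k$, which is also the sign of the $k$-th term of $e^{-\iota_X}$. Thus (3.5) equals $\sum_k\frac{\varsigma(k)}{k!}l_k(A,\dots,A)$ for the brackets of Definition 2.1. ∎

### 3.4 Comparing $\mathcal O(M,\omega)$ and $\mathrm{Ham}_\infty(M,\omega)$

We begin with two cases in which the additional term is redundant.

**Proposition 3.9.** *If $\omega$ is symplectic, then $f\mapsto f+\hat v_f$ is a strict quasi-isomorphism from the Poisson algebra $C^\infty(M)$ to $\mathcal O(M,\omega)$.*

*Proof.* It is a quasi-isomorphism because $\delta\colon\hat{\mathfrak X}\to\Omega^1$ is bijective. For $A=\sum s_i(f_i+\hat v_i)$ with $v_i=v_{f_i}$, formula (3.1) reads
$$Q(A)=\tfrac12\sum s_is_j\big(\{f_i,f_j\}+\widehat{[v_i,v_j]}\big)+\tfrac12\sum\{s_i,s_j\}\big(f_if_j+f_i\hat v_j+f_j\hat v_i\big).$$
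This is the image of $\frac12\{a,a\}$, computed in the Poisson algebra $S\otimes C^\infty(M)$. ∎

**Theorem 3.10.** *If $\omega$ is a volume form, then $\mathrm{Ham}_\infty(M,\omega)[1-n]\cong\Omega/\Omega^{\ge n}$ is itself a strictly unital homotopy $P_n$-algebra, with Rogers' brackets and the truncated wedge product. It is $\infty$-quasi-isomorphic to $\mathcal O(M,\omega)$.*

*Proof.* The map $\delta\colon\hat{\mathfrak X}\to\Omega^n$ is bijective. Apply Lemma 2.4 with $H=\mathrm{Ham}_\infty(M,\omega)[1-n]$ and $C=\hat{\mathfrak X}$. The projection to $H\cong\Omega/\Omega^{\ge n}$ takes the form component of degree less than $n$.

If $S$ has zero bracket, then $\Phi(h)=h$ by Theorem 3.8(ii), so the brackets are unchanged. If $S$ has zero product, then $Q^H(h)=(da+\frac12\{a,a\})_{<n}$, where $a$ is the form component of $h$. ∎

The next result shows that Theorem 3.10 does not extend even to a product of two such manifolds. No naturality or locality is assumed.

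**Theorem 3.11.** *Let $n\ge2$, and equip $M=\mathbb R^{2n+2}$ with the $n$-plectic form*
$$\omega=dx_0\wedge\cdots\wedge dx_n+dy_0\wedge\cdots\wedge dy_n.$$
*For no $k$ is there a homotopy $P_k$-algebra $B$ such that the ring $H(B)$ has a unit and $B[k-1]$ is $L_\infty$-quasi-isomorphic to $L=\mathrm{Ham}_\infty(M,\omega)$.*

*Proof.* Let $\mathcal V$ be the Lie algebra of vector fields preserving $\omega$. Decompose $\mathcal L_v\omega$ by bidegree in $(dx,dy)$. The two summands of $\omega$ contribute to the bidegrees $(n+1,0),(n,1)$ and $(1,n),(0,n+1)$, respectively, and these are distinct as $n\ge2$. It follows that the $\partial_y$-components of each $v\in\mathcal V$ do not depend on $x$, and conversely.

The algebra $\mathcal V$ has trivial centre, since it contains the translations and $\mathfrak{sl}_{n+1}\oplus\mathfrak{sl}_{n+1}$. By the Poincaré lemma, $H(L)$ consists of $\mathcal V$ in degree $0$ and the constants in degree $1-n$.

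Suppose that $B$ exists. By rectification [18, Section 11.4], we may take it to be a dg $P_k$-algebra. Let $\Psi\colon L\to B[k-1]$ be an $L_\infty$-quasi-isomorphism, with linear part $\Psi_1$. The unit of $H(B)$ is nonzero and central. Hence $k=n$, and $\Psi_1(1)$ represents a nonzero multiple of the unit.

Let $\Lambda$ be the exterior algebra on degree one generators $c_1,\dots,c_n$, and put
$$c=c_1\cdots c_n,\qquad X=\sum_{i=1}^nc_i\partial_{x_i},\qquad \kappa=x_0\,dx_1\wedge\cdots\wedge dx_n.$$
On forms invariant under $\partial_{x_1},\dots,\partial_{x_n}$, the operator $d$ commutes with $\iota_X$. So (3.5) shows that
$$A=\kappa-e^{-\iota_X}\kappa+\hat X$$
is a Maurer–Cartan element of $\Lambda^{>0}\otimes L$. Linearizing (3.5) at $A$ gives the twisted differential of $\Lambda\otimes L$. It is $\Lambda$-linear, and satisfies
$$\delta_A(\beta+\hat v)=d\beta+e^{-\iota_X}\iota_v\omega+\sum_ic_i\widehat{[\partial_{x_i},v]}.\tag{3.6}$$

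We draw two consequences. First,
$$e^{-\iota_X}\iota_{\partial_{x_0}}\omega=(dx_1-c_1)\cdots(dx_n-c_n)=(-1)^nc-d\beta$$
for some $\beta$. Taking $v=\partial_{x_0}$ in (3.6), we see that $c\cdot1$ is exact. Second, the Hamiltonian pair
$$w=-y_1\,dy_2\wedge\cdots\wedge dy_n+\hat\partial_{y_0}$$
is closed under $\delta_A$.

The morphism $\Psi$ carries $A$ to a Maurer–Cartan element $A'$, and induces a $\Lambda$-linear chain map
$$\Psi_A\colon(\Lambda\otimes L,\delta_A)\to(\Lambda\otimes B,\delta+\mathrm{ad}_{A'}).$$
It agrees with $\Psi_1$ modulo $\Lambda^{>0}$, and is therefore a quasi-isomorphism. Its target is a commutative dg algebra. Since $c\Lambda^{>0}=0$, the product of the exact element $\Psi_A(c\cdot1)$ with the closed element $\Psi_A(w)$ is
$$c\,\Psi_1(1)\Psi_1(w)=\lambda\,c\,\Psi_1(w)+c\,\delta b$$
for some $\lambda\neq0$ and $b\in B$. The last term is $\pm(\delta+\mathrm{ad}_{A'})(cb)$. Thus $\Psi_A(cw)=c\,\Psi_1(w)$ is exact, and so is $cw$.

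Taking vector field components in (3.6), we obtain $\partial_{y_0}=\sum_{i=1}^n[\partial_{x_i},v_i]$ for some $v_i\in\mathcal V$. The right-hand side has no $\partial_y$-component, which is a contradiction. ∎

Any solution of the derived problem for this manifold must therefore have cohomology in some degree at least $n$. The algebra $\mathcal O(M,\omega)$ has none above degree $n$.

## 4 Applications and examples

### 4.1 Reduction along a subset

We recall the setting of [1, Section 3]. Let $N\subseteq M$ be any subset, with vanishing ideal $I_N$. A vector field is *tangent* to $N$ if it preserves $I_N$. Let $\mathfrak g$ act by tangent vector fields. Denote by

- $I_\Omega$ the forms whose values on tangent vector fields lie in $I_N$;
- $\mathfrak X_0$ the module generated by the fundamental vector fields and the vector fields vanishing on $N$;
- $\Omega_{[N]}$ the forms with $\iota_\xi\alpha,\mathcal L_\xi\alpha\in I_\Omega$ for all $\xi\in\mathfrak g$;
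- $\mathfrak X_{[N]}$ the tangent vector fields with $[\xi,v]\in\mathfrak X_0$ for all $\xi\in\mathfrak g$.

It is shown there that $I_\Omega$ is a differential ideal, stable under contraction with tangent fields, that $\Omega_{[N]}$ is a dg subalgebra, and that $\mathfrak X_{[N]}$ is a Lie algebra with ideal $\mathfrak X_0$. Assume that $\omega\in\Omega_{[N]}$, and put
$$\mathcal O_{[N]}=\Omega_{[N]}^{\le n}\oplus\hat{\mathfrak X}_{[N]},\qquad\mathcal I=I_\Omega^{\le n}\oplus\hat{\mathfrak X}_0.$$
The reduced algebra $\mathrm{Ham}_\infty(M,\omega)_N$ of [1] is the quotient of the intersections of these spaces with $\mathrm{Ham}_\infty(M,\omega)$.

We call the data *regular* if the action comes from a connected Lie group $G$, acting freely and properly on the invariant closed submanifold $N$. Then $\omega$ descends to a form $\omega_N$ on $M_N=N/G$.

**Theorem 4.1.** *The quotient $\mathcal O(M,\omega)_N=\mathcal O_{[N]}/\mathcal I$ is a homotopy $P_n$-algebra, containing $\mathrm{Ham}_\infty(M,\omega)_N$ as an $L_\infty$-subalgebra. In the regular case there is a strict isomorphism*
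$$\mathcal O(M,\omega)_N\cong\mathcal O(M_N,\omega_N).$$

*Proof.* All operations are composed from $\omega$ and the five maps
$$d\alpha,\qquad\alpha\wedge\beta,\qquad[v,w],\qquad\iota_v\alpha,\qquad fv.$$
It suffices to show that these preserve $\Omega_{[N]}\oplus\mathfrak X_{[N]}$, with $I_\Omega\oplus\mathfrak X_0$ as an ideal. For the first three this was recalled above.

We have $\iota_v\alpha\in I_\Omega$ if $\alpha\in\Omega_{[N]}$ and $v\in\mathfrak X_0$, and also if $\alpha\in I_\Omega$ and $v\in\mathfrak X_{[N]}$. We have $fv\in\mathfrak X_0$ if $f\in I_N$ or $v\in\mathfrak X_0$. The remaining inclusions now follow from
$$\iota_\xi\iota_v\alpha=-\iota_v\iota_\xi\alpha,\qquad\mathcal L_\xi\iota_v\alpha=\iota_{[\xi,v]}\alpha+\iota_v\mathcal L_\xi\alpha,\qquad[\xi,fv]=(\xi f)v+f[\xi,v].$$

In the regular case, restriction followed by descent maps $\Omega_{[N]}$ onto $\Omega(M_N)$ with kernel $I_\Omega$, and $\mathfrak X_{[N]}$ onto $\mathfrak X(M_N)$ with kernel $\mathfrak X_0$ [1, Section 3.5]. It intertwines the five maps and sends $\omega$ to $\omega_N$. ∎

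The cokernel of $\mathrm{Ham}_\infty(M,\omega)_N\to\mathrm{Ham}_\infty(M_N,\omega_N)$ is called the *residue defect* in [1, 21]. It is caused by truncation alone.

**Corollary 4.2.** *In the regular case, the residue defect is the kernel of $H^n(\mathcal I)\to H^n(\mathcal O_{[N]})$.*

*Proof.* Coboundaries lift along the surjection $\mathcal O_{[N]}\to\mathcal O(M_N,\omega_N)$. So the defect is the cokernel of the induced map on $H^{n-1}$, and the long exact sequence applies. ∎

### 4.2 BRST reduction with respect to a homotopy moment map

A *homotopy moment map* for a finite-dimensional Lie algebra $\mathfrak g$ is an $L_\infty$-morphism $\mathfrak g\to\mathrm{Ham}_\infty(M,\omega)$ [3]. With a product available, we can resolve the momenta as in the symplectic case [17]. For strict moment maps into shifted Poisson algebras, this construction is due to Safronov [27].

Let $\mathcal G$ be the free graded commutative algebra on dual bases $c^i$ of $\mathfrak g^*$ and $b_i$ of $\mathfrak g$, in degrees $1$ and $n-2$. The rule $\{b_i,c^j\}=\delta_i^j$ makes it a $P_n$-algebra. The element $u=\sum_i(d_{\mathrm{CE}}c^i)b_i$ has degree $n$, and $\mathrm{ad}_u$ is the Chevalley–Eilenberg differential on $\Lambda\mathfrak g^*$. Since $\{u,u\}$ is linear in the $b_i$ and commutes with the $c^j$, it vanishes.

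**Theorem 4.3.** *Let $\mu\in(\Lambda^{>0}\mathfrak g^*\otimes\mathcal O)^n$, with linear term $\sum c^i\mu_i$, and put $\Theta=u1+\mu$.*

(i) *The master equation $Q(\Theta)=0$ holds if and only if $\mu$ is a homotopy moment map.*

(ii) *In this case, $Q^\Theta(A)=Q(\Theta+A)$ is a strictly unital homotopy $P_n$-structure on $\mathcal G\otimes\mathcal O$. For the filtration by degree in the $c^i$, the leading part of its differential is the Koszul differential, given by $\delta$ and $b_i\mapsto\pm\mu_i$.*

(iii) *If $\omega$ is symplectic, the classical BRST Poisson algebra $\mathcal G\otimes C^\infty(M)$ maps to it by a strict quasi-isomorphism.*

*Proof.* (i) By (2.3), $Q(\Theta)=d_{\mathrm{CE}}\mu+Q(\mu)$, and the bracket vanishes on $\Lambda\mathfrak g^*$. This is the Maurer–Cartan expression for an $L_\infty$-morphism $\mathfrak g\to\mathcal O[n-1]$. Such a morphism takes values in the truncation, which is $\mathrm{Ham}_\infty(M,\omega)$.

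(ii) Evaluate $Q$ with coefficients in $S^+\otimes\mathcal G$, as Lemma 3.7 permits. By (i), $Q^\Theta$ has no constant term. It inherits (2.2) and (2.3) from $Q$.

Each term of $Q$ contains at most one bracket of coefficients, and a bracket removes at most one $c^i$. Each insertion of $\Theta$ adds at least one. The only part of the differential preserving the degree in the $c^i$ is therefore $\delta+\{\sum c^i\mu_i,\cdot\}$, where the bracket is formed from that of $\mathcal G$ and the product of $\mathcal O$.

(iii) The inclusion of Proposition 3.9 is strict, and $\Theta$ is the image of the classical BRST charge. The inclusion thus intertwines the twisted structures. It is a quasi-isomorphism by the finite filtration by degree in $\mathcal G$, whose associated graded differential is $\delta$. ∎

### 4.3 Quantization

For $n\ge2$, the operad of real chains on the little $n$-discs is formal, with homology $\mathsf P_n$ [10, 16]. A choice of formality makes the Koszul resolution of $\mathsf P_n$ a model for the operad $E_n$. As in [2, Section 3.5], quantization is then a formal consequence of Theorem 3.8.

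**Corollary 4.4.** *Let $n\ge2$. Then $\mathcal O(M,\omega)[\hbar]$ is a natural $E_n$-algebra over $\mathbb R[\hbar]$. At $\hbar=0$ it is the commutative algebra $\mathcal O(M,\omega)$, and its bracket on cohomology is induced by $\hbar l_2$. In the regular case, the subquotient $\mathcal O_{[N]}[\hbar]/\mathcal I[\hbar]$ is isomorphic to the $E_n$-algebra $\mathcal O(M_N,\omega_N)[\hbar]$.*

*Proof.* Multiplying the product of $S$ by $\hbar$ gives another $P_n$-algebra. Evaluating $Q$ on it defines a homotopy $P_n$-structure over $\mathbb R[\hbar]$, in which each operation is multiplied by a power of $\hbar$. Theorem 3.8(i) identifies its value at $\hbar=0$. The strict maps of Theorem 4.1 respect this rescaling. ∎

### 4.4 Wilson loops on 2-plectic manifolds

Let $n=2$. The loop space $LM$ carries the closed 2-form
$$\tau\omega_\gamma(\zeta,\eta)=\int_0^1\omega(\zeta,\eta,\dot\gamma)\,d\sigma.$$
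For a volume form, this induces the Marsden–Weinstein structure on the space of knots [19], whose quantization is discussed in [23, 28]. We show that the product of $\mathcal O$ defines a class of functions on $LM$, and that the Bianchi identity makes this class a Poisson algebra.

For a Lie algebra $\mathfrak k$, the exterior algebra $S=\Lambda^{>0}\mathfrak k$ is a $P_2$-algebra under the Schouten bracket.

**Definition 4.5.** A *Lax pair* with values in $\mathfrak k$ is an element $A=\sum s_i(\alpha_i+\hat v_i)\in\mathfrak k\otimes\mathcal O^1$ for which the $\Omega^2$-component of $Q(A)$ vanishes. Explicitly,
$$\sum s_i(d\alpha_i+\iota_{v_i}\omega)=\tfrac12\sum[s_i,s_j]\,\alpha_i\wedge\alpha_j.\tag{4.1}$$

Thus the connection $d-a$, with $a=\sum s_i\alpha_i$, is flat on every solution of the field equations. Abelian Lax pairs are the Hamiltonian pairs.

Suppose that $\mathfrak k=E$ is a finite-dimensional unital associative algebra with a trace $t$. Along a loop $\gamma$, solve $\dot g=a(\dot\gamma)g$ with $g(0)=1$. Put $h=g(1)$ and $h_\sigma=g(\sigma)h\,g(\sigma)^{-1}$. The *Wilson loop* is the function $W_t(\gamma)=t(h)$.

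When $a$ is varied by an $E$-valued 1-form $\beta$, the variation of $W_t$ is
$$\int_0^1t\big(\beta(\dot\gamma)h_\sigma\big)\,d\sigma.\tag{4.2}$$
Since $\dot h_\sigma=[a(\dot\gamma),h_\sigma]$, this vanishes for $\beta=dm-[a,m]$.

**Proposition 4.6.** *Wilson loops of Lax pairs are Hamiltonian functions on $(LM,\tau\omega)$, and form a Poisson algebra under pointwise multiplication.*

*Proof.* Varying $\gamma$ along $\eta$ and integrating by parts gives $\int t\big((da-\frac12[a,a])(\eta,\dot\gamma)\,h_\sigma\big)d\sigma$. By (4.1), $dW_t=-\iota_Z\tau\omega$ with $Z(\sigma)=\sum t(s_ih_\sigma)v_i$. For a second Lax pair, with values in $(E',t')$, we therefore have
$$\{W_t,W_{t'}\}=\int_0^1\sum_{i,j}t(s_ih_\sigma)\,t'(s'_jh'_\sigma)\,\omega(v_i,v'_j,\dot\gamma)\,d\sigma.\tag{4.3}$$
Sums and products of Wilson loops are realized in $E\oplus E'$ and $E\otimes E'$. It remains to show that (4.3) is a Wilson loop.

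Let $A$ be the sum of the two pairs, with values in $\mathfrak k=E\oplus E'$. The component $R\in\Lambda^2\mathfrak k\otimes\mathcal O^1$ of $Q(A)$ has form part $\frac12\iota_X^2\omega$. The $\Omega^0$-component of an element does not affect the $\Omega^2$-component of its curvature when it has no $\Omega^2$-component itself. So (2.2) shows that $A+\epsilon R$ is a Lax pair with values in $\mathfrak k\ltimes\epsilon\Lambda^2\mathfrak k$.

Map this Lie algebra to $(E\otimes E')[\lambda]/(\lambda^2)$ by
$$(e,e')\mapsto e\otimes1+1\otimes e',\qquad\epsilon\,e\wedge e'\mapsto\lambda\,e\otimes e',\qquad\epsilon\Lambda^2E,\ \epsilon\Lambda^2E'\mapsto0.$$
As a trace, take the coefficient of $\lambda$ in $t\otimes t'$. By (4.2), the resulting Wilson loop is (4.3). ∎

Now let $M$ be connected. Choose a decomposition $\mathcal O=H\oplus C\oplus\delta C$ as in Lemma 2.4, with $\delta H=0$ and $H^0=\mathbb R1$.

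Let $\mathfrak f$ be the completed free Lie algebra on the linearly compact dual of $H^1$, with tautological element $z\in\mathfrak f\hat\otimes H^1$. Here and below, completions are inverse limits over finite-dimensional nilpotent quotients. Let $\mathfrak k$ be the quotient of $\mathfrak f$ by the closed ideal generated by the coefficients of the $H^2$-component of $Q^H(z)$. This is a pronilpotent version of the prolongation algebra of Wahlquist and Estabrook [31].

Over $S=\hat\Lambda^{>0}\mathfrak k$, we have
$$\Phi(z)=A+m,\qquad A\in\mathfrak k\hat\otimes\mathcal O^1,\quad m\in\hat\Lambda^2\mathfrak k\hat\otimes\Omega^0.$$
As $C^2=0$, the element $A=a+\hat X$ is a Lax pair. Its holonomy $h$ is group-like in the completed enveloping algebra $(U,\Delta)$ of $\mathfrak k$. Every continuous trace on $U$ factors through a finite-dimensional quotient, and so defines a Wilson loop.

Recall that a *quasi-Lie bialgebra* structure on $\mathfrak k$ amounts to a degree one derivation $\partial$ of both operations of $S$ and an element $\phi\in S^3$, such that $\partial^2=-\mathrm{ad}_\phi$ and $\partial\phi=0$. We identify $s\wedge s'$ with $s\otimes s'-s'\otimes s$. The cobracket $\partial|_{\mathfrak k}$ extends to a map $\partial_U\colon U\to U\hat\otimes U$ for which $\Delta+\lambda\partial_U$ is multiplicative modulo $\lambda^2$.

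**Proposition 4.7.** *The Lie algebra $\mathfrak k$ is a quasi-Lie bialgebra, and $\{W_t,W_{t'}\}=(t\otimes t')(\partial_Uh)$ for all continuous traces $t,t'$ on $U$.*

*Proof.* Write $Q^H(z)=z'+\phi1$, with $z'\in S^2\hat\otimes H^1$ and $\phi\in S^3$. By (2.2) and (2.3),
$$Q^H(z+\epsilon z')=Q^H(z)-\epsilon\{\phi,z\}.\tag{4.4}$$
The right-hand side has no $H^2$-component. Hence $z\mapsto z+\epsilon z'$ respects the relations of $\mathfrak k$, and extends to a morphism $1+\epsilon\partial\colon S\to S[\epsilon]$ with $\partial z=z'$. By naturality, the left-hand side of (4.4) is $(1+\epsilon\partial)Q^H(z)$. Comparing components gives $\partial^2z=-\{\phi,z\}$ and $\partial\phi=0$. The coefficients of $z$ generate $S$ topologically, so this proves the first claim.

In the same way, Lemma 2.4 gives
$$\Phi(z)+\epsilon Q(\Phi(z))=\Phi(z+\epsilon z'+\epsilon\phi1)=(1+\epsilon\partial)\Phi(z)+\epsilon\phi1.$$
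The $\Omega^1$-component of this identity is
$$\partial a=\sum_{i,j}(s_i\otimes s_j)\,\omega(v_i,v_j,\cdot)+dm-[\Delta a,m].$$
Now $(\Delta+\lambda\partial_U)h$ is the holonomy of $\Delta a+\lambda\partial a$. In (4.2), the terms containing $m$ contribute zero, and the first term gives (4.3). ∎

Finally, let $\omega$ be a volume form on a connected 3-manifold. Choose a complement $K\subseteq\Omega^1$ of the exact forms. We may take $C^1=\hat{\mathfrak X}$, so that $H^1\cong K$ and $H^2=0$. Then $\mathfrak k=\mathfrak f$ and $U=\prod_k(K^{\otimes k})^*$. The continuous traces on $U$ are the cyclic tensors
$$\mathcal T=\mathbb R\oplus\bigoplus_{k\ge1}(K^{\otimes k})^{\mathbb Z/k},$$
and $W_t$ is the iterated integral of $t$ in the sense of Chen [4]. These functions descend to the space of oriented knots. They include the polynomials in the circulations $\oint\alpha$, which generate the current algebra of [23].

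**Theorem 4.8.** *The map $t\mapsto W_t$ identifies $\mathcal T$ with a Poisson algebra of functions on $LM$. There is an associative $\mathbb R[[\hbar]]$-bilinear product on $\mathcal T[[\hbar]]$ such that*
$$t*t'=tt'+O(\hbar),\qquad t*t'-t'*t=\hbar\{t,t'\}+O(\hbar^2).$$

*Proof.* We first recall why iterated integrals separate tensors. Suppose that $t\in\bigoplus K^{\otimes k}$ is nonzero, vanishes on the holonomies of all based loops, and has minimal top degree $k$. Then $k\ge1$. For a based loop $\gamma$, the functional $t((h(\gamma)-1)\,\cdot\,)$ also vanishes on holonomies and has lower degree, so it is zero. Its top component is the contraction of $t_k$ with $\oint_\gamma$. The functionals $\oint_\gamma$ separate $K$, whence $t_k=0$, a contradiction.

The functionals $(t\otimes t')\Delta$ and $(t\otimes t')\partial_U$ are traces. The first claim thus follows from Proposition 4.7.

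Enriquez and Halbout [6] prove that every quasi-Lie bialgebra quantizes to a quasi-bialgebra $(U_\hbar,\Delta_\hbar)$ deforming its enveloping algebra, with $\Delta_\hbar-\Delta_\hbar^{\mathrm{op}}=\hbar\partial_U+O(\hbar^2)$. Their formulas are universal. At each order in $\hbar$, each component of a structure map between symmetric powers of $\mathfrak k$ is a finite combination of composites of the bracket, $\partial$ and $\phi$.

These three maps are continuous and preserve the filtration by the lower central series. For $\partial$, this follows from the cocycle condition. The formulas therefore define a filtered quasi-bialgebra structure on $U[[\hbar]]$.

Since $U$ is a completed free algebra, the inclusion of its generators extends to a continuous algebra morphism $U[[\hbar]]\to U_\hbar$. This is the identity modulo $\hbar$, hence an isomorphism. The continuous traces on $U_\hbar$ are thereby identified with $\mathcal T[[\hbar]]$. Define
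$$t*t'=(t\otimes t')\Delta_\hbar.$$
This is a trace, because $\Delta_\hbar$ is multiplicative. The two iterates of $\Delta_\hbar$ are conjugate by the associator, and $t\otimes t'\otimes t''$ is invariant under conjugation. Hence $*$ is associative. As $\Delta$ is cocommutative, the identification of $U_\hbar$ with $U[[\hbar]]$ does not change $\Delta_\hbar-\Delta_\hbar^{\mathrm{op}}$ at first order. The two expansions now follow from $\Delta h=h\otimes h$ and Proposition 4.7. ∎

## 5 Outlook

We mention three questions that are not settled here.

### 5.1 Uniqueness

Theorem 3.11 shows that an additional degree is needed, but not that our structure is the only one. It would be interesting to classify the natural homotopy $P_n$-structures on $\mathcal O(M,\omega)$ with the given product and brackets.

### 5.2 Comparing the two reductions

For $n\ge2$, the reduction of Theorem 4.1 sets the momenta to zero pointwise, while that of Theorem 4.3 makes them exact. We have not determined when the two agree. Multiphase spaces are a natural first case.

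### 5.3 Transgression in higher degree

For a closed oriented $(n-1)$-manifold $\Sigma$, we expect the factorization homology of $\mathcal O(M,\omega)$ over $\Sigma$ to give a Poisson algebra of functions on $C^\infty(\Sigma,M)$, in the manner of Section 4.4. For volume forms, this would concern the symplectic manifolds of codimension two submanifolds [14]. A related question is whether the $E_n$-algebra of Corollary 4.4 acts on the higher prequantizations of [7, 22].

## References

[1] Blacker C., Miti A.M., Ryvkin L., Reduction of $L_\infty$-algebras of observables on multisymplectic manifolds, *SIGMA* 20 (2024), 061, arXiv:2206.03137.

[2] Calaque D., Pantev T., Toën B., Vaquié M., Vezzosi G., Shifted Poisson structures and deformation quantization, *J. Topol.* 10 (2017), 483–584.

[3] Callies M., Frégier Y., Rogers C.L., Zambon M., Homotopy moment maps, *Adv. Math.* 303 (2016), 954–1043.

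[4] Chen K.-T., Iterated path integrals, *Bull. Amer. Math. Soc.* 83 (1977), 831–879.

[5] Delgado N.L., Multisymplectic structures and higher momentum maps, arXiv:1811.01415.

[6] Enriquez B., Halbout G., Quantization of quasi-Lie bialgebras, *J. Amer. Math. Soc.* 23 (2010), 611–653.

[7] Fiorenza D., Rogers C.L., Schreiber U., $L_\infty$-algebras of local observables from higher prequantum bundles, *Homology Homotopy Appl.* 16 (2014), 107–142.

[8] Forger M., Paufler C., Römer H., The Poisson bracket for Poisson forms in multisymplectic field theory, *Rev. Math. Phys.* 15 (2003), 705–743.

[9] Frégier Y., Laurent-Gengoux C., Zambon M., A cohomological framework for homotopy moment maps, *J. Geom. Phys.* 97 (2015), 119–132.

[10] Fresse B., Willwacher T., The intrinsic formality of $E_n$-operads, *J. Eur. Math. Soc.* 22 (2020), 2047–2133.

[11] Gálvez I., Gorbounov V., Tonks A., Homotopy Gerstenhaber structures and vertex algebras, arXiv:math/0611231.

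[12] Getzler E., Higher derived brackets, arXiv:1010.5859.

[13] Getzler E., Jones J.D.S., Operads, homotopy algebra and iterated integrals for double loop spaces, arXiv:hep-th/9403055.

[14] Haller S., Vizman C., Non-linear Grassmannians as coadjoint orbits, *Math. Ann.* 329 (2004), 771–785.

[15] Kanatchikov I.V., On field theoretic generalizations of a Poisson algebra, *Rep. Math. Phys.* 40 (1997), 225–234.

[16] Kontsevich M., Operads and motives in deformation quantization, *Lett. Math. Phys.* 48 (1999), 35–72.

[17] Kostant B., Sternberg S., Symplectic reduction, BRS cohomology, and infinite-dimensional Clifford algebras, *Ann. Physics* 176 (1987), 49–113.

[18] Loday J.-L., Vallette B., *Algebraic operads*, Grundlehren Math. Wiss., Vol. 346, Springer, 2012.

[19] Marsden J., Weinstein A., Coadjoint orbits, vortices, and Clebsch variables for incompressible fluids, *Phys. D* 7 (1983), 305–323.

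[20] Melani V., Safronov P., Derived coisotropic structures I: affine case, arXiv:1608.01482.

[21] Miti A.M., Ryvkin L., Multisymplectic observable reduction using constraint triples, arXiv:2506.00234.

[22] Rogers C.L., Higher symplectic geometry, Ph.D. Thesis, arXiv:1106.4068.

[23] Rasetti M., Regge T., Vortices in He II, current algebras and quantum knots, *Phys. A* 80 (1975), 217–233.

[24] Richter M., Towards homotopy Poisson-$n$ algebras from $n$-plectic structures, arXiv:1506.01129.

[25] Rogers C.L., $L_\infty$-algebras from multisymplectic geometry, *Lett. Math. Phys.* 100 (2012), 29–50.

[26] Ryvkin L., Wurzbacher T., Existence and unicity of co-moments in multisymplectic geometry, *Differential Geom. Appl.* 41 (2015), 1–11.

[27] Safronov P., Poisson reduction as a coisotropic intersection, *High. Struct.* 1 (2017), 87–121.

[28] Sämann C., Szabo R.J., Groupoids, loop spaces and quantization of 2-plectic manifolds, arXiv:1211.0395.

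[29] Zeitlin A.M., Quasiclassical Lian–Zuckerman homotopy algebras, Courant algebroids and gauge theory, *Comm. Math. Phys.* 303 (2011), 331–359.

[30] Zhang Q., A simplicial approach to higher geometric quantization, arXiv:2605.10695.

[31] Wahlquist H.D., Estabrook F.B., Prolongation structures of nonlinear evolution equations, *J. Math. Phys.* 16 (1975), 1–7.
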